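# Stability of semilinear equations under convergence of Lévy symbols: strong convergence for integrable data and an exact criterion for measure data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rozkosz and Słomiński proved that solutions of $\partial_tu=L^nu+f(t,x,u)$ converge when the symbols of the operators $L^n$ converge. For unbounded data they assume heat kernel bounds and obtain pointwise, local or weak convergence. For Lévy operators we remove all such assumptions: convergence of the symbols $\psi_n$ is equivalent to stability in $C([0,T];L^p)$, $1\le p<\infty$. We also strengthen their results for variable coefficients. Our main theorem treats measure data and absorption of order $q>1$. Put
$$\Lambda_q(\psi)=\int_0^T\Big((2\pi)^{-d}\int_{\mathbb R^d} e^{-t\operatorname{Re}\psi(\xi)}\,d\xi\Big)^{q-1}dt .$$
The equation is solvable for all finite measures if and only if $\Lambda_q(\psi)<\infty$. It is stable under $\psi_n\to\psi$ if and only if $\Lambda_q(\psi_n)\to\Lambda_q(\psi)$.

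## 1. Introduction

### 1.1. Setting

Fix $T>0$ and write $Q_\tau=[0,\tau]\times\mathbb R^d$, $Q=Q_T$. We study
$$\partial_tu=Lu+f(t,x,u),\qquad u(0)=\varphi, \tag{1}$$
which is the problem of [RS] with time reversed. Here $L$ generates a semigroup of probability kernels $P_t(x,dy)$, Borel in $(t,x)$, with $P_0=I$. Write $f[u](t,x)=f(t,x,u(t,x))$ and $f_0=f[0]$. We assume:

**(F)** $f$ is Borel, and continuous in $y$. For some $\ell\ge0$, the function $f-\ell y$ is nonincreasing in $y$. The function $f-f_0$ is bounded on $Q\times[-k,k]$ for every $k$.

Define
$$RF(t,x)=\int_0^tP_{t-s}F(s,\cdot)(x)\,ds,\qquad S(\phi,F)(t,x)=P_t\phi(x)+RF(t,x).$$
A *solution* of (1) is a Borel function $u$ such that
$$R|f[u]|<\infty\quad\text{and}\quad u=S(\varphi,f[u])$$
at every point of $D=\{S(|\varphi|,|f_0|)<\infty\}$. We set $u=0$ outside $D$. This is the nonlinear Feynman–Kac formula of [RS]. Lemma 4 gives existence and uniqueness.

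Objects attached to $L^n$ carry the index $n$. Convergence of operators means:

**(C)** $P^n_{t_n}(x_n,\cdot)\to P_t(x,\cdot)$ weakly whenever $(t_n,x_n)\to(t,x)$ in $Q$.

The operators in [RS] generate Lévy-driven SDEs. Their coefficients are Lipschitz, uniformly bounded and locally uniformly convergent, and the driving exponents converge pointwise. Condition (C) holds in that setting. Indeed, [RS, Proposition 4.2] states that the solutions started from $x$ converge in law in the Skorokhod space. Apply it on $[0,T+1]$ with the $n$th coefficients translated by $x_n-x$, and use that the limit has no fixed jump times.

For a *Lévy operator* with symbol $\psi$ we have $P_t\phi=\pi_t*\phi$, where $\widehat{\pi_t}=e^{-t\psi}$. Pointwise convergence $\psi_n\to\psi$ gives (C) by Lévy's continuity theorem. We put
$$h(t)=(2\pi)^{-d}\int e^{-t\operatorname{Re}\psi(\xi)}\,d\xi\in(0,\infty],\qquad \Lambda_q(\psi)=\int_0^Th(t)^{q-1}dt.$$

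### 1.2. Previous results

Xu, Caraballo and Valero [XCV] proved weak $L^2$ convergence for $-(-\Delta)^{\alpha/2}$ as $\alpha\to2$. The most general results I know for (1) are those of Rozkosz and Słomiński [RS]. Assuming (F) and continuity of $f$ in $(x,y)$, they prove the following.

* **Theorem 4.3.** The solutions converge pointwise if $\varphi\in C_b$ and $f_0$ is bounded.
* **Theorem 4.4.** Suppose transition densities exist and $\varphi\in L^p$, $p>1$. Convergence is pointwise if $f_0$ is bounded and the densities at each positive time are bounded uniformly in $n$. It holds in $L^1_{loc}$ at each fixed time if $f_0\in L^p(Q)$ and Lebesgue measure is subinvariant.
* **Section 5.3.** Consider Lévy symbols that satisfy the Hartman–Wintner condition $\operatorname{Re}\psi(\xi)/\log|\xi|\to\infty$ and
$$\sup_{n\ge N}h_n(t)<\infty\quad\text{for all }t>0. \tag{2}$$
Convergence is weak in $L^2(Q)$ for $L^2$ data and $f$ of linear growth. It holds almost everywhere for $\varphi\in L^1\cap L^p$, $p>1$, and $f_0\in L^1(Q)$.

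The recent sequel [KRS] treats elliptic exterior Dirichlet problems with function data, under an absolute continuity assumption on the limiting resolvent. Rates of convergence are known for particular equations; see [ACJ, JL].

Measure data have been studied for a fixed operator. Brezis and Friedman [BF] showed that $\partial_tu=\Delta u-u^q$ has a solution with Dirac initial datum exactly when $q<1+2/d$. Chen, Véron and Wang [CVW] proved existence and continuous dependence on the initial measure for $-(-\Delta)^{\alpha/2}$ with subcritical absorption, which for powers means $q<1+\alpha/d$. Related sufficient conditions, with a partial converse, occur in the theory of superprocesses [Kl].

### 1.3. New results

**Theorem 1.** *Assume (F) and (C).*

**(a)** *Let $\varphi\in C_b$, let $f_0$ be bounded, and let $f$ be continuous in $(x,y)$. Then $u_n\to u$ locally uniformly on $Q$.*

**(b)** *Suppose that for each $t>0$ there is $K_t$ such that, for all large $n$, $P^n_t(x,dy)\le K_t\,dy$ for every $x$. Let $\varphi\in L^1+L^\infty$ and let $f_0$ be bounded. Then $u_n\to u$ locally uniformly on $(0,T]\times\mathbb R^d$.*

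**(c)** *Suppose that $\int P^n_t\phi\,dx\le K\int\phi\,dx$ for all $n$, $t\le T$ and $\phi\ge0$. Let $1\le p<\infty$, $\varphi\in L^p+L^\infty$ and $f_0\in L^1(0,T;L^p)+L^\infty(Q)$. Then $u_n\to u$ in $L^p(B)$, uniformly in $t\in[0,T]$, for every ball $B$.*

**(d)** *Let $L^n,L$ be arbitrary Lévy operators with $\psi_n\to\psi$ pointwise. Let $1\le p<\infty$, $\varphi\in L^p$ and $f_0\in L^1(0,T;L^p)$. Then*
$$u_n\to u\quad\text{in }C([0,T];L^p(\mathbb R^d)). \tag{3}$$
*If $p=1$, then also $f[u_n]\to f[u]$ in $L^1(Q)$.*

*Conversely, if Lévy operators satisfy (3) for $f=0$ and a Gaussian density $\varphi$, then $\psi_n\to\psi$ pointwise.*

Theorem 1 contains all the results of [RS] listed above. Parts (b)–(d) admit $L^1$ initial data and need no continuity of $f$ in $x$. Parts (c) and (d) need no densities. For autonomous $f$, part (d) is in the spirit of the nonlinear Trotter–Kato theorem [BP].

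The principal new result concerns Lévy operators and measure data. Fix $q>1$. Let $\mathcal F_q$ be the class of Borel functions $f$, continuous and nonincreasing in $y$, such that $|f(t,x,y)|\le C(|y|+|y|^q)$ for some $C$.

Let $\Pi=\pi_t(dx)\,dt$ on $Q$. Let $\star$ denote convolution in $\mathbb R^{1+d}$ followed by restriction to $Q$. For a finite signed measure $\mu$ on $[0,\infty)\times\mathbb R^d$, consider the Duhamel equation
$$u=\Pi\star(\mu+f[u])\ \text{ as measures on }Q,\qquad u,\ f[u]\in L^1(Q). \tag{4}$$
The part of $\mu$ on $\{t=0\}$ is the initial datum, and the rest is a forcing term. The *Dirac problem with mass $m>0$* is the special case
$$\partial_tu=Lu-|u|^{q-1}u,\qquad u(0)=m\delta_0 .$$
*Narrow* convergence of measures means convergence against bounded continuous functions.

**Theorem 2.**

**(A) Solvability.** *Problem (4) with $f\in\mathcal F_q$ has at most one solution. For every Lévy symbol $\psi$, the following are equivalent:*

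* *$\Lambda_q(\psi)<\infty$;*
* *(4) is solvable for all $f\in\mathcal F_q$ and all $\mu$;*
* *the Dirac problem is solvable for some $m>0$.*

**(B) Stability.** *Let $\psi_n\to\psi$ pointwise, with $\Lambda_q(\psi_n)$ and $\Lambda_q(\psi)$ finite. The following are equivalent:*

1. *$\Lambda_q(\psi_n)\to\Lambda_q(\psi)$.*
2. *For every $f\in\mathcal F_q$ and all $\mu_n\to\mu$ narrowly, the solutions of (4) satisfy $u_n\to u$ in $L^1(Q)\cap L^q(Q)$ and $f[u_n]\to f[u]$ in $L^1(Q)$.*
3. *For some $m>0$, the solutions of the Dirac problems satisfy $u_n\to u$ as distributions on $(0,T)\times\mathbb R^d$.*

**(C) Total loss of mass.** *In the setting of (B), fix $m>0$. The solutions $u_n$ of the Dirac problems tend to $0$ in $L^1(Q)$ if and only if $\Lambda_q(\psi_n)\to\infty$.*

No symmetry, scaling or sector condition is assumed. To my knowledge, neither the characterization (A) for arbitrary Lévy operators nor a necessary and sufficient condition for stability with measure data was known. Section 5 shows that condition (2), which is unnecessary for (3), is insufficient for measures.

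Throughout, "dominated convergence" includes the version in which the majorants converge in $L^1$.

## 2. A Kato inequality and well-posedness

Let $W=S(|\phi|,|F|)$. The semigroup property gives $RW\le TW$. So if $W(z)<\infty$, the measure $R(z,\cdot)$ integrates $W$ and is carried by $\{W<\infty\}$. The values of $S(\phi,F)$ outside this set are therefore irrelevant.

Define $S^\lambda,R^\lambda$ by replacing $P_t$ with $e^{-\lambda t}P_t$. Fubini's theorem gives, on $\{W<\infty\}$,
$$S=S^\lambda+\lambda R^\lambda S=S^\lambda+\lambda RS^\lambda. \tag{5}$$
Also $e^{-\ell t}S(\phi,F)=S^\ell(\phi,e^{-\ell t}F)$. By (5), $u$ solves (1) if and only if $e^{-\ell t}u$ solves it with the nonlinearity $e^{-\ell t}f(t,x,e^{\ell t}y)-\ell y$. This substitution preserves the hypotheses and conclusions of Theorem 1. **From now on $\ell=0$.**

**Lemma 3 (Kato's inequality).** *Let $\beta\ge0$ be convex and Lipschitz, with $\beta(0)=0$. Let $\beta'(a;b)$ be its one-sided derivative at $a$ in direction $b$. If $w=S(\phi,F)$, then*
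$$\beta(w)\le S\big(\beta(\phi),\beta'(w;F)\big)\quad\text{on }\{W<\infty\}.$$

*Proof.* By (5), $w=S^\lambda(\phi,\lambda(w+F/\lambda))$. Since $S^\lambda(1,\lambda)=1$, Jensen's inequality gives
$$\beta(w)\le S^\lambda\big(\beta(\phi),\lambda\beta(w+F/\lambda)\big).$$
Apply the positive operator $I+\lambda R$, use (5), and subtract the finite quantity $\lambda R\beta(w)$. This yields
$$\beta(w)\le S\big(\beta(\phi),\lambda[\beta(w+F/\lambda)-\beta(w)]\big).$$
The difference quotient is bounded by $\operatorname{Lip}(\beta)|F|$. Let $\lambda\to\infty$. ∎

Estimate (6) below is an analytic form of the Tanaka-formula estimates in [RS, KRS]. The truncation of the data also follows [RS]. Write $[y]_k=\max(-k,\min(y,k))$.

**Lemma 4.** *Problem (1) has a unique solution $u$, and $|u|\le S(|\varphi|,|f_0|)$. Moreover:*

*(i) If $v=S(\phi,H)$, then on $D\cap\{S(|\phi|,|H|)<\infty\}$,*
$$|u-v|+R\big|f[u]-f[v]\big|\le S\big(|\varphi-\phi|,\,|f[v]-H|\big). \tag{6}$$

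*(ii) If $\tilde u$ is the solution for data $\tilde\varphi\ge\varphi$ and $\tilde f\ge f$, then $\tilde u\ge u$ on $D\cap\tilde D$.*

*(iii) Let $u^k$ be the solution for the data $[\varphi]_k$ and $f-f_0+[f_0]_k$. Then on $D$,*
$$|u-u^k|\le S\big((|\varphi|-k)^+,(|f_0|-k)^+\big). \tag{7}$$

*Proof. Estimates.* Take $\beta=|\cdot|$, $w=u-v$ and $F=f[u]-H$. Monotonicity of $f$ gives
$$\beta'(w;F)\le-|f[u]-f[v]|+|f[v]-H|,$$
including where $w=0$. Lemma 3 gives (6). This implies uniqueness, the bound on $|u|$ (take $v=0$), and (7) (take $v=u^k$). For (ii), use $\beta(a)=a^+$ and note that $f[u]-\tilde f[\tilde u]\le0$ where $u\ge\tilde u$.

*Existence for bounded $\varphi,f_0$.* Let $M=\sup|\varphi|+T\sup|f_0|$. By the bound on $|u|$, we may replace $f$ with the bounded function $f(t,x,[y]_M)$. Put
$$f_j(t,x,y)=j\int_0^{1/j}f(t,x,y+z)\,dz,\qquad j\ge1 .$$
This function is bounded and uniformly Lipschitz in $y$, so Picard iteration gives a bounded solution $w_j$ with nonlinearity $f_j$.

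We have $f(t,x,y+1/j)\le f_j(t,x,y)\le f(t,x,y)$. Hence, for $k\ge j$, the difference $f_j[w_j]-f_k[w_k]$ is nonpositive where $w_j-w_k\ge1/j$, and nonnegative where $w_j-w_k\le-1/j$. Lemma 3 with $\beta(a)=(|a|-1/j)^+$ gives $|w_j-w_k|\le1/j$. So $w_j$ converges uniformly to some $u$, and $f_j[w_j]\to f[u]$ pointwise and boundedly. Thus $u$ is a solution.

*Existence in general.* Put $g=f_0-f$. By (6),
$$|u^k-u^j|+R\big|g[u^k]-g[u^j]\big|\le S\big(|[\varphi]_k-[\varphi]_j|,\,|[f_0]_k-[f_0]_j|\big).$$
The right side tends to $0$ on $D$ as $j,k\to\infty$. So $u^k$ has a pointwise limit $u$ on $D$. For $z\in D$, the sequence $g[u^k]$ converges in $L^1(R(z,\cdot))$. Its limit is $g[u]$, because $R(z,\cdot)$ is carried by $D$. Now pass to the limit in the equation. ∎

When the kernels are absolutely continuous, (6) also shows that any function satisfying the equation almost everywhere equals $u$ almost everywhere. So the solutions considered in [RS] agree with ours.

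We shall also use a standard fact about convolutions.

**Lemma 5.** *Let $1\le p<\infty$. If $k_n\to k$ in $L^p(\mathbb R^N)$ and finite signed measures $\sigma_n$ converge narrowly to $\sigma$, then $k_n*\sigma_n\to k*\sigma$ in $L^p$.*

*Proof.* By Prokhorov's theorem for signed measures [Bo, Theorem 8.6.2], a family is narrowly sequentially precompact if and only if its total variation measures are bounded and tight. Young's inequality thus reduces the claim to $k_n=k\in C_c$. In that case $k*\sigma_n\to k*\sigma$ pointwise and boundedly. By tightness, the $L^1$ tails are uniformly small. ∎

## 3. Proof of Theorem 1

Say that $g_n\to g$ *continuously* if $g_n(z_n)\to g(z)$ whenever $z_n\to z$. For maps from a locally compact metric space to a metric space, this is equivalent to continuity of $g$ together with locally uniform convergence.

The kernel bounds in (b) and (c) pass to $P_t$: test with $0\le\phi\in C_c$ and use (C) and Fatou's lemma. By the semigroup property, the bound in (b) at time $t$ also holds at all later times.

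For uniformly bounded sequences of functions on $\mathbb R^d$, we use the following modes of convergence.

| Case | Input mode | Output mode |
|---|---|---|
| (a) | continuous | continuous |
| (b) | $L^1_{loc}$ | continuous |
| (c) | $L^1_{loc}$ | $L^1_{loc}$ |

In each case the output mode implies the input mode. Let $t_n\to t$, with $t>0$ in case (b).

**Step 1. If $\phi_n\to\phi$ in the input mode, then $P^n_{t_n}\phi_n\to P_t\phi$ in the output mode.**

In case (a) this follows from (C) and tightness.

In case (b), take $x_n\to x$ and set $\eta_n=P^n_{t_n}(x_n,\cdot)$. In case (c), take a ball $B$ and set $\eta_n=\int_BP^n_{t_n}(x,\cdot)\,dx$. In both cases $\eta_n$ converges narrowly to the corresponding measure $\eta$ for $P_t$. Moreover $\eta_n,\eta\le C\,dy$ for large $n$.

Assume $|\phi_n|,|\phi|\le1$ and fix $\varepsilon>0$. Choose a ball $B'$ outside which all these measures have mass at most $\varepsilon$. Choose a continuous $\chi$ with $|\chi|\le1$ and $\|\phi-\chi\|_{L^1(B')}\le\varepsilon$. Then
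$$\limsup_n\int|\phi_n-\chi|\,d\eta_n+\int|\phi-\chi|\,d\eta\le2(C+2)\varepsilon .$$
It therefore suffices to treat $\phi_n=\phi=\chi$. That case follows from (C), with bounded convergence on $B$ in case (c).

Now suppose that $F_n,F$ are uniformly bounded and $F_n(s)\to F(s)$ in the input mode for each $s>0$. Applying Step 1 at the times $t_n-s$ and integrating in $s$ gives
$$R^nF_n(t_n)\to RF(t)\quad\text{in the output mode.} \tag{8}$$

**Step 2. Bounded $\varphi$ and $f_0$.**

In case (a), $u$ is continuous in $x$. Indeed, (C) implies $P_tC_b\subset C_b$. So the Picard iterates in Lemma 4 are continuous in $x$, and so are their uniform limits.

In all three cases, freeze the nonlinearity at the limit solution:
$$v_n=S^n(\varphi,f[u]).$$
By Step 1 and (8), $v_n(t_n)\to u(t)$ in the output mode. In particular, $v_n(s)\to u(s)$ in the input mode for every $s>0$.

The functions $e_n=|f[v_n]-f[u]|$ are uniformly bounded, and $e_n(s)\to0$ in the input mode. In case (a) this uses continuity of $f$ in $(x,y)$. In cases (b) and (c), pass to almost everywhere convergent subsequences and use continuity in $y$.

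Estimate (6) for $L^n$ gives
$$|u_n-v_n|\le R^ne_n .$$
By (8), $u_n(t_n)\to u(t)$ in the output mode. For uniformly bounded functions, convergence in $L^1(B)$ implies convergence in $L^p(B)$. Since $t_n\to t$ was arbitrary, (a)–(c) follow for bounded data.

**Step 3. Unbounded data.**

Use (7). In case (b), let $k\ge\sup|f_0|$ and $\delta>0$. For large $n$,
$$|u_n-u_n^k|\le K_\delta\|(|\varphi|-k)^+\|_1\quad\text{on }[\delta,T]\times\mathbb R^d .$$
In case (c), Jensen's inequality gives $\|P_t^n\|_{L^p\to L^p}\le K^{1/p}$. Thus every time section of $D_n$ has full measure, and
$$\sup_t\|u_n(t)-u^k_n(t)\|_p\le K^{1/p}\Big(\|(|\varphi|-k)^+\|_p+\|(|f_0|-k)^+\|_{L^1(0,T;L^p)}\Big).$$
The same bounds hold for $u-u^k$. They do not depend on $n$ and tend to $0$ as $k\to\infty$. Together with Step 2, this proves (b) and (c).

**Step 4. Part (d).**

The hypothesis of (c) holds with $K=1$. By Steps 2 and 3, $u_n(t_n)\to u(t)$ in $L^p_{loc}$. By Lemma 5 and dominated convergence in the time integral,
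$$S^n(|\varphi|,|f_0|)(t_n)\to S(|\varphi|,|f_0|)(t)\quad\text{in }L^p(\mathbb R^d).$$
These functions dominate $|u_n(t_n)|$, so $u_n(t_n)\to u(t)$ in $L^p(\mathbb R^d)$. This gives uniform convergence in $t$ and continuity of $u$. Constant sequences of operators give continuity of each $u_n$. Hence (3) holds.

Let $p=1$ and $g=f_0-f$. Let $u_n^{\pm}$ be the solutions with initial data $\pm|\varphi|$ and nonlinearities $\pm|f_0|-g$. Comparison gives
$$|g[u_n]|\le|g[u_n^+]|+|g[u_n^-]|\quad\text{a.e.}$$
Integrating the equations at time $T$ gives
$$\|g[u_n^\pm]\|_{L^1(Q)}=\|\varphi\|_1+\|f_0\|_{L^1(Q)}-\|u_n^\pm(T)\|_1 .$$
By (3), these norms converge to $\|g[u^\pm]\|_{L^1(Q)}$. Along almost everywhere convergent subsequences, Scheffé's lemma and dominated convergence now give $g[u_n]\to g[u]$ in $L^1(Q)$. Hence the whole sequence converges.

For the converse, (3) and Scheffé's lemma give $\pi^n_t*\varphi\to\pi_t*\varphi$ in $L^1$. Taking Fourier transforms, $e^{-t\psi_n}\to e^{-t\psi}$ for $t\le T$, hence for all $t\geq0$. Integration against $e^{-t}dt$ gives $(1+\psi_n)^{-1}\to(1+\psi)^{-1}$. ∎

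## 4. Proof of Theorem 2

Write $\Lambda=\Lambda_q(\psi)$, $\Lambda_n=\Lambda_q(\psi_n)$ and $Y=L^1(Q)\cap L^q(Q)$. When $\Pi$ has a density, we denote it by $G(t,x)=G_t(x)$.

All our measures live on $\{t\ge0\}$. So the restriction of a convolution to $Q_\tau$ depends only on the restrictions of its factors, and Young's inequality holds on each $Q_\tau$.

### 4.1. The symbol and the heat kernel

Put $r=\max(2,q/(q-1))$, so that its conjugate exponent is $r'=\min(2,q)$. For $0<\tau\le T$ put $A_\tau=\max(r,T/\tau)$.

**Lemma 6.** *Fix $\tau\in(0,T]$.*

*(i) $\Lambda<\infty$ if and only if the restriction of $\Pi$ to $Q_\tau$ has a density in $L^q$. In that case*
$$\|G\|^q_{L^q(Q)}\le\Lambda\le A_\tau\|G\|^q_{L^q(Q_\tau)}. \tag{9}$$

*(ii) Let $\psi_n\to\psi$ pointwise, with $\Lambda_n,\Lambda<\infty$. The following are equivalent: $\Lambda_n\to\Lambda$; $G^n\to G$ in $Y$; $G^n\to G$ in $L^q(Q_\tau)$.*

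*Proof.* (i) If $h(t)<\infty$, Fourier inversion gives $G_t\le h(t)$. Since $\|G_t\|_1=1$,
$$\|G_t\|_q^q\le h(t)^{q-1}. \tag{10}$$

Conversely, suppose $G\in L^q(Q_\tau)$. Then $\pi_t$ has density $G_t\in L^q$ for almost every $t<\tau$. The Hausdorff–Young inequality and interpolation between $L^1$ and $L^q$ give
$$h(rt)=(2\pi)^{-d}\|\widehat{G_t}\|_r^r\le\|G_t\|_{r'}^r\le\|G_t\|_q^{q/(q-1)} .$$
Since $h$ is nonincreasing,
$$h(t)^{q-1}\le\|G_{t/A_\tau}\|_q^q\quad\text{for a.e. }t\in(0,T). \tag{11}$$
Integrating (10) and (11) proves (i).

(ii) In each implication it suffices to prove the conclusion along a subsequence of any given subsequence.

Suppose $\Lambda_n\to\Lambda$. Fatou's lemma gives $\liminf h_n\ge h$, so $(h^{q-1}-h_n^{q-1})^+\to0$ in $L^1(0,T)$. Since the integrals converge, $h_n^{q-1}\to h^{q-1}$ in $L^1(0,T)$.

Along a subsequence, $h_n(t)\to h(t)$ for almost every $t$. For such $t$, Scheffé's lemma gives $e^{-t\psi_n}\to e^{-t\psi}$ in $L^1$. Hence $G^n_t\to G_t$ uniformly. By Scheffé's lemma again, the convergence holds in $L^1$, and therefore in $L^q$. By (10) and dominated convergence, $G^n\to G$ in $Y$. This implies convergence in $L^q(Q_\tau)$.

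Now suppose $G^n\to G$ in $L^q(Q_\tau)$. Along a subsequence, $G^n_s\to G_s$ in $L^q$ for almost every $s<\tau$. These are probability densities, so they also converge in $L^1$ and in $L^{r'}$. The Hausdorff–Young inequality gives $h_n(rs)\to h(rs)$.

For $t\ge rs$, use $e^{-rs\operatorname{Re}\psi_n}$ as majorants to obtain $h_n(t)\to h(t)$. Since $s$ can be arbitrarily small, this holds for all $t>0$. Finally, (11) provides majorants for $h_n^{q-1}$ that converge in $L^1(0,T)$. Hence $\Lambda_n\to\Lambda$. ∎

### 4.2. Uniqueness and sufficiency

For $F\in L^1(Q)$ we have $\Pi\star F=RF$ almost everywhere, and $R$ maps null functions to null functions.

If $u,\tilde u$ solve (4), then $u-\tilde u=RF$ almost everywhere, where $F=f[u]-f[\tilde u]$. For $\beta=|\cdot|$, monotonicity gives $\beta'(RF;F)\le0$ almost everywhere. Lemma 3 yields $u=\tilde u$.

**Lemma 7.** *Let $f\in\mathcal F_q$, let $G^n\to G$ in $Y$, and let $\mu_n\to\mu$ narrowly. Suppose that $u_n$ solves (4) for $(\psi_n,\mu_n)$ and that $|u_n|\le G^n\star|\mu_n|$. Then (4) has a solution $u$ for $(\psi,\mu)$. Moreover, $u_n\to u$ in $Y$ and $f[u_n]\to f[u]$ in $L^1(Q)$.*

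*Proof.* Along a subsequence, $|\mu_n|$ converges narrowly. By Lemma 5, $W_n=G^n\star|\mu_n|$ then converges in $Y$. We have
$$|f[u_n]|\le C(W_n+W_n^q),$$
and the right side converges in $L^1(Q)$. So the measures $f[u_n]\,dt\,dx$ are bounded and tight, and a further subsequence converges narrowly.

By Lemma 5 again, $u_n=G^n\star(\mu_n+f[u_n])$ converges in $Y$ to some $u$. Dominated convergence gives $f[u_n]\to f[u]$ in $L^1(Q)$, so $u$ solves (4). By uniqueness, the whole sequence converges. ∎

*Existence when $\Lambda<\infty$.* Let $\rho_j$ be smooth probability densities supported in $(0,1/j)\times\{|x|<1/j\}$. The functions $\mu_j=\rho_j*\mu$ are bounded and integrable, and they converge narrowly to $\mu$. Apply Lemma 4 with $\varphi=0$ and nonlinearity $f+\mu_j$. It gives solutions $u_j$ of (4) with
$$|u_j|\le G\star|\mu_j|\le\rho_j\star G\star|\mu| .$$
Lemma 7, for a constant sequence of symbols, gives a solution $u=\lim u_j$. The bound and the comparison principle pass to the limit. Thus
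$$|u|\le G\star|\mu|,\qquad\text{and }u\text{ is nondecreasing in }\mu. \tag{12}$$

The implication 1 ⇒ 2 in (B) follows from Lemmas 6 and 7 and (12). The implication 2 ⇒ 3 is immediate.

### 4.3. Necessity in (A)

The idea is to read the nonlinear equation as a renewal equation for the linear kernel.

Let $u$ solve the Dirac problem, so that $u\in Y$. Put $\nu=|u|^{q-1}u/m\in L^1(Q)$. Equation (4) becomes
$$m\Pi=u+\nu\star m\Pi. \tag{13}$$
Take any $\tau$ for which $\theta=\|\nu\|_{L^1(Q_\tau)}<1$; every sufficiently small $\tau$ qualifies. Iterating (13),
$$m\Pi=\sum_{k=0}^{N-1}\nu^{\star k}\star u+\nu^{\star N}\star m\Pi .$$
On $Q_\tau$, the last term has total variation at most $\theta^Nm\tau$. By Young's inequality, the series converges in $L^1(Q_\tau)\cap L^q(Q_\tau)$. Hence $\Pi$ has a density on $Q_\tau$, and
$$m(1-\theta)\|G\|_{L^q(Q_\tau)}\le\|u\|_{L^q(Q_\tau)}. \tag{14}$$
Lemma 6 gives $\Lambda<\infty$. This completes the proof of (A).

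### 4.4. The implication 3 ⇒ 1 in (B)

Let $u_n,u$ solve the Dirac problems with mass $m$. By (12), $0\le u_n\le mG^n$. Integrating (4) in $x$ gives, for almost every $t$,
$$\int u_n(t,x)\,dx=M_n(t):=m-\int_{Q_t}u_n^q. \tag{15}$$
The function $M_n$ is continuous, hence nonnegative on $[0,T]$. Consequently,
$$\int_Qu_n^q\le m,\qquad \int_Qu_n=mT-\int_Q(T-t)u_n^q. \tag{16}$$
The same statements hold for $u$.

Assume $u_n\to u$ as distributions. By (16), the convergence is weak in $L^q(Q)$. The measures $\Pi^n$ converge narrowly, so they are tight. Together with $0\le u_n\le mG^n$, this gives $\int_Qu_n\to\int_Qu$. By (16),
$$\int_Q(T-t)u_n^q\to\int_Q(T-t)u^q .$$
Thus $u_n\to u$ weakly, with convergence of norms, in the uniformly convex space $L^q(Q,(T-t)\,dt\,dx)$. The convergence is therefore strong. For every $\tau<T$ we obtain
$$u_n\to u\ \text{ in }L^q(Q_\tau),\qquad \nu_n:=u_n^q/m\to\nu\ \text{ in }L^1(Q_\tau).$$

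Choose $\tau<T$ with $\|\nu\|_{L^1(Q_\tau)}<1/2$. Subtracting the identities (13) gives
$$G^n-G=\frac{u_n-u}{m}+\nu_n\star(G^n-G)+(\nu_n-\nu)\star G .$$
For large $n$, with all norms taken on $Q_\tau$, Young's inequality yields
$$\tfrac12\|G^n-G\|_q\le m^{-1}\|u_n-u\|_q+\|\nu_n-\nu\|_1\|G\|_q\longrightarrow0 .$$
By Lemma 6, $\Lambda_n\to\Lambda$.

### 4.5. Proof of (C)

Fix $\tau\in(0,T]$. If $M_n(\tau)>0$, then (14) applies to $u_n$ with $m(1-\theta)=M_n(\tau)$. Combining it with (9) and (16) gives
$$M_n(\tau)^q\le mA_\tau/\Lambda_n .$$
This is also true if $M_n(\tau)=0$. If $\Lambda_n\to\infty$, then $\|u_n\|_{L^1(Q)}=\int_0^TM_n\to0$ by bounded convergence.

Conversely, let $\tilde u_n$ be the Dirac solution with mass $\tilde m\in(0,m]$. By (12) and (9), $u_n\ge\tilde u_n$ and $\int_Q\tilde u_n^q\le\tilde m^q\Lambda_n$. So (15) gives
$$\|u_n\|_{L^1(Q)}\ge T(\tilde m-\tilde m^q\Lambda_n).$$
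If $\Lambda_n$ is bounded along a subsequence, a small $\tilde m$ bounds the right side away from zero along it. ∎

## 5. Examples

**Fractional and related operators.** For $\psi=|\xi|^\alpha$, $0<\alpha\le2$, we have $h(t)=c_d\Gamma(1+d/\alpha)t^{-d/\alpha}$. So $\Lambda_q$ is finite exactly when $q<1+\alpha/d$, and it is continuous in $\alpha$ in that range. In the model problem $\alpha_n\to2$ of [XCV, RS], the solutions therefore exist for large $n$ and converge strongly for all measure data in the full Brezis–Friedman range $q<1+2/d$.

More generally, suppose $\psi_n\to\psi$, $\operatorname{Re}\psi_n\ge c|\xi|^\alpha-C$ uniformly in $n$, and $q<1+\alpha/d$. Then $\Lambda_n\to\Lambda<\infty$ by dominated convergence.

The next two examples satisfy the Hartman–Wintner condition and (2). They show two different ways in which stability fails for measures.

**Loss of mass, with a sharp threshold.** Let $\gamma=d(q-1)/2<1$, let $a>0$, and put
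$$\psi_n(\xi)=\frac{n|\xi|^2}{n+|\xi|^2}+n^{-a}|\xi|^2\longrightarrow|\xi|^2 .$$
This is the symbol of a compound Poisson process plus a small Brownian motion.

Split $h_n=h_n^{(1)}+h_n^{(2)}$ according to whether $|\xi|^2\le n$ or $|\xi|^2>n$. In the first region $\psi_n\ge|\xi|^2/2$, so $h_n^{(1)}\le2^{d/2}h$ and $h_n^{(1)}\to h$ pointwise. In the second region $\psi_n\ge n/2+n^{-a}|\xi|^2$. Also $\psi_n\le n+n^{-a}|\xi|^2$ everywhere. Hence
$$h_n^{(2)}(t)\le e^{-nt/2}\Big(\frac{n^a}{4\pi t}\Big)^{d/2},\qquad h_n(t)\ge e^{-nt}\Big(\frac{n^a}{4\pi t}\Big)^{d/2}.$$
In particular, $h_n(t)\to h(t)$ for every $t>0$. So the heat kernels converge uniformly at every positive time, for every value of $a$.

Put $b_n=n^{a\gamma+\gamma-1}$. The two bounds give
$$\int_0^T(h_n^{(2)})^{q-1}\le Cb_n,\qquad \int_0^{1/n}h_n^{q-1}\ge cb_n .$$
Using Fatou's lemma on $(1/n,T)$, we obtain
$$\Lambda+cb_n-o(1)\le\Lambda_n\le C(1+b_n).$$
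If $b_n\to0$, dominated convergence gives $\Lambda_n\to\Lambda$. With $a_*=1/\gamma-1$, Theorem 2 gives three regimes.

* If $a<a_*$, the equation is stable for all measure data.
* If $a>a_*$, the Dirac solutions tend to $0$, although the limit problem has a nonzero solution $u$.
* If $a=a_*$, no subsequence of the Dirac solutions converges in $L^1(Q)$ to $u$ or to $0$.

**Oscillation.** Let $d=1$, let $1<q<2$, and put
$$\psi_n(\xi)=2n^2\big(1-\cos(\xi/n)\big)+\xi^2/n^2\longrightarrow\xi^2 .$$
For $k\in\mathbb Z$ and $|\eta|\le\pi n$,
$$\psi_n(2\pi nk+\eta)\ge4\eta^2/\pi^2+\pi^2k^2 .$$
Summing over $k$ gives $h_n(t)\le C/t$ on $(0,T]$, uniformly in $n$. So the functions $h_n^{q-1}$ even have a common integrable majorant.

However, $\psi_n(2\pi n+\eta)\to\eta^2+4\pi^2$. Fatou's lemma gives $\liminf h_n(t)\ge(1+e^{-4\pi^2t})h(t)$, and hence $\liminf\Lambda_n>\Lambda$. By Theorem 2, the Dirac solutions do not converge to the solution of the limit problem, even as distributions.
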